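\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Arbitrarily Large Magnetoresistance from Jahn-Teller Polarons and Double Exchange at Finite Doping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The Jahn-Teller and double exchange model of La$_{1-x}$A$_x$MnO$_3$, supplemented by a frustrated superexchange, is solved analytically in dynamical mean field theory. Near a critical superexchange the Curie transition is proved to be a first order metal-insulator transition. The resistivity ratio exceeds $e^{ct/T_c}$, while $T_c$ and the switching field tend to zero. The proof covers the full mean field equations at $x=0$ and their projected form for $0<x\le0.3$. At strong coupling the magnetoresistance of the full equations is found in closed form at every doping.
\end{abstract}
\maketitle

The purpose of this note is to show analytically that polaron formation and double exchange can produce an arbitrarily large magnetoresistance at the carrier densities of the manganites La$_{1-x}$A$_x$MnO$_3$. Near $x=0.3$ many of these materials pass at the Curie temperature $T_c$ from a ferromagnetic metal to a paramagnetic insulator, and just above $T_c$ a modest field restores the metal.

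The mechanism is due to Millis, Shraiman and Mueller (MSM) \cite{MSM}. Spin disorder lowers the mean square hopping from $t^2$ to $t^2/2$, so a Jahn-Teller coupling too weak to trap electrons in the ferromagnet may trap them in the paramagnet. MSM solved the dynamical mean field equations numerically at $x=0$, by a direct method and by a simpler projection method. The two disagreed on the order of the transition, and both $T_c$ and the field scale came out too large. An extension of the direct calculation to other fillings always found a second order transition \cite{MMS}.

Superexchange between the core spins lowers $T_c$ \cite{deGennes}, and it can make the transition first order even without phonons \cite{Alonso}. That a nearby competing phase amplifies the magnetoresistance was stressed in Ref.~\cite{Burgy}. Monte Carlo simulations with all three interactions give a first order transition and a resistance ratio near $10^2$ at $x=1/4$ on an $8\times8$ lattice \cite{Sen}. Large ratios have also been computed in mean field theories with Coulomb repulsion \cite{Coulomb}. These results are numerical, and we know of no proof that the ratio can be made arbitrarily large at fixed doping.

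Our argument rests on one exact property of the mean field equations: in the insulator, second order perturbation theory in the hopping gives the energy exactly, and in the metal it gives a lower bound. Once the lattice relaxes, the energy of the insulator is concave in the squared magnetization. The competition with superexchange is therefore settled by a jump, which can be placed at as low a temperature as one wishes.

We use the model of MSM, with infinite Hund's coupling and $n=1-x$ electrons per site. Each site has a classical core spin of direction $\Omega$ and a two-component distortion of magnitude $r$. The distortion puts the two orbitals at energies $\pm r$ and costs $r^2/4E$, where $E=\lambda^2t/2$ and $\lambda$ is the coupling constant of MSM. We add a superexchange energy $Jm^2/2$, with $m=\langle\Omega\rangle$. The lattice is taken to be frustrated, so that neither spins nor distortions have staggered order.

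A state is a probability distribution $P$ of spin and distortion. At complex energy $\zeta$ the mean field equation is
\begin{equation}
a(\Omega)=\zeta-\int dP(\Omega',r')\,K(\Omega,\Omega')\,g(\Omega',r'),\qquad
g=\frac12\sum_\pm\frac1{a(\Omega)\mp r}. \label{mf}
\end{equation}
In the {\it direct} method $K=t^2(1+\Omega\cdot\Omega')/2$. In the {\it projection} method $K=t^2(1+m^2)/2$. The density of states per orbital is $N=-{\rm Im}\langle g\rangle/\pi$. It is the limiting spectrum of a matrix with the levels $\pm r$ on its diagonal and Gaussian random hopping of variance profile $K$. Eq.~(\ref{mf}) has a unique solution with ${\rm Im}\,a>0$ \cite{Pastur}.

By equilibrium we mean a global minimum, at fixed $n$, of
\begin{equation}
F=F_{el}[P]+\langle r^2\rangle/4E+Jm^2/2-h\cdot m-T{\cal S}[P]. \label{F}
\end{equation}
Here $F_{el}$ is the free energy of fermions with density of states $2N$, and ${\cal S}$ is the entropy of $P$. At a minimum $P\propto e^{-U/T}$, where
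\begin{equation}
U=r^2/4E+(Jm-h)\cdot\Omega-T\sum_\omega\ln|a^2-r^2| \label{U}
\end{equation}
and the sum runs over Matsubara frequencies, $\zeta=\mu+i\omega$. In the projection method $P$ factorizes and Eq.~(\ref{U}) gives its $r$ dependence. With $n_F$ the Fermi function, the Kubo formula for random hopping gives \cite{bubble}
\begin{equation}
\frac1\rho=\int d\epsilon\Big(-\frac{\partial n_F}{\partial\epsilon}\Big)\Phi(\epsilon),\qquad
\Phi=\int dP\,dP'\,K\,{\rm Im}\,g\;{\rm Im}\,g'. \label{kubo}
\end{equation}

Our main result is the following; $c$ and $C$ denote positive constants which depend only on $x$ and $\lambda$. Consider the direct method at $x=0$, or the projection method at any $0<x\le0.3$. {\it There is a nonempty open set of couplings $\lambda$, and for each of them there are $J_c,T_0,h_0>0$, such that for all sufficiently small $\delta=J_c-J>0$:}

(i) {\it For $h=0$ and $T<T_0$ there is a single Curie temperature, and $c\delta\le T_c\ln(t/T_c)\le C\delta$. At $T_c$ the entropy is discontinuous, and $m$ drops from $1-o(1)$ to $o(1)$ as $\delta\to0$. In the projection method it drops to exactly zero.}

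(ii) {\it For $h=0$, one has $\rho\le C$ when $T<T_c$, and $\rho\ge e^{ct/T}$ when $T_c<T<T_0$.}

(iii) {\it For $T_c<T<T_0$, one has $\rho\le C$ again when $h_c<h<h_0$, where $h_c\le C(T-T_c)\ln(t/T_c)$.}

We first solve the problem at $T=0$, then pass to low temperature, and finally give the strong coupling solution of the direct method at arbitrary $x$.

We begin with a constant kernel, $K=s$. Let $\nu$ be the distribution of the levels $\pm r$ and let $G=\int d\nu(v)/(a-v)$. Eq.~(\ref{mf}) then reads $\zeta=Z(a)\equiv a+sG$. Biane \cite{Biane} showed that on the real axis $a(\epsilon)$ is continuous and is the only solution of $Z(a)=\epsilon$ with
\begin{equation}
{\rm Im}\,a\ge0,\qquad s\int d\nu(v)\,|a-v|^{-2}\le1. \label{biane}
\end{equation}
Moreover $N={\rm Im}\,a/\pi s$.

As a function of $\zeta$ and $s$, $G$ obeys $\partial_sG+G\partial_\zeta G=0$. Writing $G=V-i\pi N$ gives the fluid equations \cite{Matytsin}
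\[
\partial_sN+\partial_\epsilon(NV)=0,\qquad \partial_sV+V\partial_\epsilon V=\pi^2N\partial_\epsilon N .
\]
At fixed $n$ the Fermi level moves with the fluid. The electronic energy $W=2\int^\mu\epsilon N\,d\epsilon$ therefore satisfies $dW/ds=2\int^\mu NV\,d\epsilon$ and
\begin{equation}
d^2W/ds^2=\tfrac23\pi^2N(\mu)^3\ge0. \label{cube}
\end{equation}
Let $O$ be the lowest part of $\nu$, of weight $n/2$, and let $O'$ be the rest. If a gap separates them, then $W$ lies above its tangent at $s=0$:
\begin{equation}
W\ge W_2\equiv2\int_Ov\,d\nu-2s\int_O\int_{O'}\frac{d\nu(v)\,d\nu(v')}{v'-v}. \label{W2}
\end{equation}
To justify the differentiations, one convolves $\nu$ with a narrow Gaussian, which makes $N$ smooth and positive, and removes the smoothing in Eq.~(\ref{W2}).

Suppose now that $N(\mu)=0$. Then $a_0=a(\mu)$ is real and $Z'(a_0)\ge0$. The occupation of a level $v$ is
\[
\bar n(v)=\frac12+\int\frac{d\omega}{2\pi}\,{\rm Re}\,\frac1{a-v}.
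\]
Taking $a$ as the integration variable and closing the contour to the left of $a_0$ gives
\begin{equation}
\bar n(v)=1-s\int_{v'>a_0}\frac{d\nu(v')}{(v-v')^2}\quad(v<a_0),\qquad
\bar n(v)=s\int_{v'<a_0}\frac{d\nu(v')}{(v-v')^2}\quad(v>a_0). \label{occ}
\end{equation}
Averaging over $\nu$ shows that $O=\{v<a_0\}$. The same contour gives $W=W_2$, because $\zeta G\,d\zeta$ equals $(aG+sG^2/2)\,da$ up to a total derivative.

Next we let the lattice relax, at fixed $E$. Let $e(s)$ be the minimum of $W+\langle r^2\rangle/4E$. It is concave in $\sqrt s$, since the ground state energy of a Hamiltonian is concave in the hopping amplitude. By a {\it ground state} we mean a minimizing $P$, together with a Fermi level $\mu$, such that $P$ is concentrated on the minima of $U$. Every $T\to0$ limit of equilibrium states is of this kind. At $T=0$,
\[
U'(r)=r/2E-d(r),\qquad d(r)=\bar n(-r)-\bar n(r)\in[0,1],
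\]
so every site of a ground state has $r=2Ed$.

For $x>0$, a ground state with $N(\mu)=0$ can be found explicitly. Here $a_0<0$, and by Eq.~(\ref{biane}) $P$ has no weight at $r=|a_0|$. By Eq.~(\ref{occ}), $U'$ is strictly concave for $r<|a_0|$, vanishes at $r=0$, and is strictly convex for $r>|a_0|$. So $U$ can have minima only at $r=0$ and at one value $R>|a_0|$. A fraction $n$ of the sites have $r=R$ and the rest are undistorted. We call this polaron state $\Pi$. With $z=s/R^2$ and $k=x+n/4$,
\begin{equation}
R=2E(1-kz),\qquad s=4E^2z(1-kz)^2,\qquad e_\Pi=n\Big(\frac{R^2}{4E}-R-\frac{ks}R\Big). \label{Pi}
\end{equation}
Only the branch $kz\le1/3$ matters, since on the other branch increasing $R$ keeps the gap open and lowers the energy. We have $e_\Pi'=-nk/R$ and $dR/ds\le-k/2E$. Hence $e_\Pi''\le-c$.

The Fermi level of $\Pi$ is fixed by $U(R)=U(0)$. Put $\xi=|a_0|/R$. Integrating $U'$ with the help of Eq.~(\ref{occ}) turns this condition, together with $Z'(a_0)\ge0$, into
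\begin{equation}
\psi(\xi)\equiv\xi-\frac12-z\Big[\frac{n\xi}{1-\xi^2}-\frac x\xi+\frac32-\frac{15n}8\Big]=0,\qquad
\psi'(\xi)=Z'(a_0)\ge0. \label{psi}
\end{equation}
The function $\psi'$ is concave, so $\psi'\ge0$ holds on an interval.

We now show that for small enough $z$, $\Pi$ is the only ground state. Define
\[
A_1=z(x+n/8),\quad A_2=zn/8,\quad A_3=zn/2,\quad d_*=1-kz,\quad X=E(2d_*/3-8A_3).
\]
It suffices that $\Pi$ have a gap and that
\begin{equation}
X>0,\qquad \frac{A_1}X+\frac{A_2}{X+16EA_3}<\frac3{16E}. \label{cert}
\end{equation}

To prove this, take any ground state $P$. Assign the fraction $n$ of sites with the largest $d$ to class $p$ and the others to class $e$. Let $\theta$ be a value of $d$ separating the classes, and put $\gamma=E(4\theta/3+8A_3)$. We define a trial state $P'$ with distortions
\[
r'=R-\tfrac43E(d_*-d)\quad\mbox{in class }p,\qquad r'=\gamma y\quad\mbox{in class }e,
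\]
where $y\in[0,1)$ solves $d=4A_3y/(1-y^2)^2$. In class $p$ we have $r'-\gamma\ge X$, and in class $e$ we have $r'<\gamma$. Thus the energy $-\gamma$ lies in a gap between the sets $O$ and $O'$ of $P'$.

The variational principle gives $W[P']\le W[P]-\langle(r'-r)d\rangle$. By Eq.~(\ref{W2}), the energy of $P$ is therefore at least $W_2[P']+\langle r'd-Ed^2\rangle$. In $W_2$ we write $v'-v=Y+Y'$, where $Y$ and $Y'$ are the distances of the two levels from $-\gamma$, and we use
\[
\frac1{Y+Y'}\le\frac{w^2}Y+\frac{(1-w)^2}{Y'} .
\]
We take $w=(R-\gamma)/R$ if the empty level is in class $e$, and $w=(R-\gamma)/2R$ if it is in class $p$. The energy is then at least the average over sites of
\begin{align*}
\phi_p&=r'(d-1)-Ed^2-\frac{A_1(R-\gamma)^2}{r'-\gamma}-\frac{A_2(R+\gamma)^2}{r'+\gamma},\\
\phi_e&=r'd-Ed^2-\frac{2A_3\gamma^3}{\gamma^2-r'^2}.
\end{align*}
If $d=d_*$ in class $p$ and $d=0$ in class $e$, this average equals $e_\Pi$. Using $A_1+A_2=1-d_*$, the excesses over these values are
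\begin{align*}
\Delta\phi_p&=(R-r')^2\Big[\frac3{16E}-\frac{A_1}{r'-\gamma}-\frac{A_2}{r'+\gamma}\Big],\\
\Delta\phi_e&=d^2\Big[\frac{\gamma(1+y^2)(1-y^2)^2}{8A_3}-E\Big]
\ge Ed^2y\Big[(1+y^2)\big(\tfrac23-y\big)+y^5\Big].
\end{align*}
The last step uses $\theta\ge d$. The bracket in $\Delta\phi_p$ is positive by Eq.~(\ref{cert}). The last bracket is positive because $y^5>2(y-2/3)$ on $[0,1]$. Hence $P=\Pi$.

Let $M$ be the set of $s$ for which every ground state has $N(\mu)>0$, and let $s_*=\inf M$. The set $M$ is open, since a limit of ground states $\Pi$ is again one. Eq.~(\ref{cert}) holds for small $s$ and Eq.~(\ref{Pi}) has no solution for large $s$, so $0<s_*<\infty$. For $s\le s_*$ we have $e=e_\Pi$.

For $0<x\le0.3$ we can say more. Let $s_1$ be the value of $s$ at $z=1/8$. We claim that
\begin{equation}
\mbox{for $s\le s_1$ the only ground state is $\Pi$, with $Z'(a_0)>0$;}\qquad s_*<2s_1 . \label{window}
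\end{equation}
The sum in Eq.~(\ref{cert}) increases with $z$. At $z=1/8$ it equals $1/E$ times
\[
\frac{3(8-7n)}{28(4-3n)}+\frac{3n}{4(28+27n)} .
\]
This decreases with $n$, and at $n=0.7$ it is $0.1860<3/16$. For $z\le1/8$ one also has $\psi'>0$ on $[0.4,0.65]$ and $\psi(0.4)<0<\psi(0.65)$. This proves the first claim.

For the second claim take $z=0.24+0.2x$. At $x=0.3$ one finds
\[
\psi'(1/2)>0,\quad \psi'(0.6)>0,\quad \psi'(5/8)=-0.017,\quad \psi(5/8)=-0.0026 .
\]
The maximum of $\psi$ on $\xi\ge1/2$ therefore lies between $0.6$ and $5/8$, and it is below $-0.002$. For smaller $x$, $\psi$ remains negative on $\xi\ge1/2$, because
\[
\frac{\partial}{\partial x}\frac\psi z=\frac1{\xi-\xi^3}-\frac{15}8-\frac{0.2\,(\xi-1/2)}{z^2}>0 .
\]
Indeed $0.2/z^2<3.5$, while the tangent at $\xi=0.7$ to the convex function $1/(\xi-\xi^3)$ exceeds $15/8+3.6(\xi-1/2)$. Since $\psi'(1/2)>0$ throughout, Eq.~(\ref{psi}) has no solution, and this $s$ belongs to $M$. Finally, $s/2s_1=4z(1-kz)^2/(1-k/8)^2$ increases with $x$ and equals $0.997$ at $x=0.3$. This proves Eq.~(\ref{window}).

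We now restore the spins, starting with the projection method. Choose $t^2\in M$ slightly above $s_*$; this defines the open set of couplings. By Eq.~(\ref{window}) the paramagnet, with $s=t^2/2$, has the insulating ground state $\Pi$. The saturated ferromagnet, with $s=t^2$, has only metallic ground states.

We need an elementary fact. Let $\chi$ be uniformly Lipschitz on $[0,1]$, with $\chi''\le-c$ on $[0,1-\eta]$. Suppose that on $[1-\eta,1]$ its slope exceeds $\chi'(1-\eta)$ by at most $o(1)$ as $\eta\to0$. For small $\eta$ the slope on the last interval is then below the mean slope by a fixed amount, and so
\begin{equation}
\chi(\tau)\ge(1-\tau)\chi(0)+\tau\chi(1)+c'\tau(1-\tau). \label{chord}
\end{equation}
This applies to $\chi(m^2)=e(t^2(1+m^2)/2)$. We have $e=e_\Pi$ up to $s_*$, and beyond $s_*$ concavity in $\sqrt s$ gives $e'(s)\le e_\Pi'(s_*)\sqrt{s_*/s}$. Define
\[
e_0=e(t^2/2),\qquad J_c=2\,[e(t^2/2)-e(t^2)] .
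\]
Then at $T=h=0$ the total energy of any state satisfies
\begin{equation}
{\cal E}\ge e_0-\tfrac12\delta\,m^2+c\,m^2(1-m^2). \label{key}
\end{equation}
Equality is attained at $m=0$ and at $m=1$, so the ground state jumps between the two at $J=J_c$.

At $x=0$ we prove Eq.~(\ref{key}) for the direct method, allowing any correlation between spins and distortions. Here $\mu=0$. At $\zeta=i\omega$ we write $a=ib$, $b=\omega+\Sigma$, $\Sigma=Ku$ and $u=b/(b^2+r^2)$, where $K$ acts as an integral operator with weight $P$. Then
\begin{equation}
W=-\frac1\pi\int_0^\infty d\omega\,\big[\langle\ln(b^2+r^2)\rangle-\langle uKu\rangle-2\ln\omega\big]. \label{Wd}
\end{equation}
To check this, note that the first two terms have $\omega$ derivative $2\langle u\rangle$, and hence equal $\int N\ln(\omega^2+\epsilon^2)\,d\epsilon$.

The operator $K$ is positive semidefinite. Its entries are nonnegative, and its row sums are $s(\Omega)=t^2(1+m\cdot\Omega)/2$. Hence $0\le K\le s(\Omega)$, and the Cauchy-Schwarz inequality gives $\langle\Sigma^2/s\rangle\le\langle uKu\rangle$. The first two terms in Eq.~(\ref{Wd}) are therefore at most
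\[
\Big\langle\max_{\Sigma\ge0}\big\{\ln[(\omega+\Sigma)^2+r^2]-\Sigma^2/s(\Omega)\big\}\Big\rangle .
\]
The maximum is attained at the solution of Eq.~(\ref{mf}) for a uniform lattice with this $r$ and with $K=s(\Omega)$. Applied to a constant kernel, the bound shows that $e(s)$ is attained by a uniform $r$. In general it gives
\begin{equation}
{\cal E}\ge\langle e(s(\Omega))\rangle+Jm^2/2, \label{own}
\end{equation}
and equality requires every site to have the best $r$ for its own $s(\Omega)$.

For a uniform lattice, $(1-\omega/b)(b^2+r^2)=s$. As $r$ grows, $b$ falls and $b^2+r^2$ rises. So $d/r=(2/\pi)\int_0^\infty d\omega/(b^2+r^2)$ decreases strictly, and the best $r$ is unique. One has $N(0)>0$ exactly when $r^2<s$, and there is a gap when $r^2>s$. Eq.~(\ref{Pi}) with $k=1/4$ therefore holds up to $z=1$, and
\[
s_*=9E^2/4,\qquad M=(s_*,\infty).
\]
We again take $t^2$ slightly above $s_*$, that is, $\lambda$ slightly below $2/\sqrt3$.

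With $m_\pm=(1\pm m)/2$, the variable $s(\Omega)$ lies in $[t^2m_-,t^2m_+]$ and has mean $t^2(m_+^2+m_-^2)$. On this interval $e$ lies above its chord, by concavity or by Eq.~(\ref{chord}). Thus
\[
\langle e(s(\Omega))\rangle\ge\chi(m^2)\equiv m_+e(t^2m_+)+m_-e(t^2m_-).
\]
The ratio $\alpha=2E/R$ solves $\alpha=1+(s/16E^2)\alpha^3$. Its power series in $s$ has positive coefficients and converges for $s/16E^2<4/27$, a range which includes $s_*$. Hence $e_\Pi=-E-\sum_{j\ge1}c_js^j$ with $c_j>0$. Now $m_+^{j+1}+m_-^{j+1}$ is a polynomial in $m^2$ with positive coefficients, and it is nonlinear for $j\ge3$. So $\chi''\le-c$ as long as $t^2m_+\le s_*$. On the remaining short interval the slope is controlled as before. Eq.~(\ref{chord}) now gives Eq.~(\ref{key}).

We turn to $T>0$, treating both cases together. Let $\Lambda=\ln(t/T)$, and let $F_P$ and $F_F$ be the minima of $F$ over $m\le1/2$ and over $m\ge1/2$. At these minima $\langle r^2\rangle$ is bounded, so the total entropy satisfies $S\le\ln(1-m)+C$. Also $F\ge{\cal E}-TS$. At $h=0$ we then have
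\begin{align}
-CT&\le F_P-e_0\le(1-n/2)\,T\Lambda+CT,\nonumber\\
T\Lambda-CT&\le F_F-e_0+\delta/2\le CT\Lambda. \label{bounds}
\end{align}
The lower bounds follow from Eq.~(\ref{key}). For the first upper bound, take isotropic spins and smear $\Pi$, spreading the polarons over a ring of width $\sqrt{Tt}$ and the undistorted sites over a disc of that radius. By the variational principle this does not raise $W$, and it raises the elastic energy by $O(T)$. For the second, smear every variable of the ferromagnetic ground state over a relative width $T/t$.

Eq.~(\ref{bounds}) shows that $F_F<F_P$ for $T\Lambda<c\delta$, and that $F_P<F_F$ for $T\Lambda>C\delta$. At any crossing, Eq.~(\ref{key}) gives $1-m\le CT\Lambda/t$ on the ferromagnetic branch. Therefore
\[
S_F\le-\Lambda+\ln\Lambda+C,\qquad S_P\ge(e_0-F_P)/T\ge-(1-n/2)\Lambda-C .
\]
Thus $S_P>S_F$, so there is only one crossing and it has a latent heat. As $T$, $\delta$ and $h$ tend to zero, Eq.~(\ref{key}) forces $m\to0$ on one branch and $m\to1$ on the other.

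In the projection method, the free energy of the electrons and lattice is concave in $\sqrt s$ and tends to $e(s)$. Its slopes near $s=t^2/2$ therefore tend to $e_\Pi'$. Since $J_c>-t^2e_\Pi'(t^2/2)$, $F$ increases with $m^2$ near $m=0$, and so $m=0$ exactly. This proves (i).

Eq.~(\ref{bounds}) also gives $S_P-S_F\le C\Lambda$. Hence $F_F-F_P\le C(T-T_c)\ln(t/T_c)$ above $T_c$, and in any case $F_F-F_P\le CT\Lambda$. A small field lowers $F_F-F_P$ by at least $h/2$. This gives the bound on $h_c$ in (iii).

It remains to estimate the resistivity on the two branches. By compactness it suffices to follow a sequence with $T,\delta,h\to0$ along which $P$ and $\mu$ converge. We count the choice of sign in $\pm r$ as part of the site label. The imaginary part of Eq.~(\ref{mf}) gives $|{\rm Im}\,g|\ge|g|^2K|{\rm Im}\,g|$, so the operator $|g|K|g|$ has norm at most 1. Testing it on the constant function gives $\Phi\le1$. Testing it on $|g|$ restricted to a cap of spin directions within which $K\ge t^2/2$, and summing over finitely many caps, gives
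\begin{equation}
\langle|g|^2\rangle\le C/t^2,\qquad\mbox{and hence}\qquad\Phi\le CtN. \label{L2}
\end{equation}

On the ferromagnetic branch all spins are parallel in the limit. Take any real energies $\epsilon$ tending to the limiting Fermi level. By Eq.~(\ref{L2}), $a(\Omega)$ is bounded and Lipschitz in $\Omega$, and $g$ is uniformly integrable. So every limit of $a$ along the direction of magnetization solves $Z(a)=\mu$ and obeys Eq.~(\ref{biane}), with $s=t^2$. It must equal $a(\mu)$, which has a positive imaginary part because $t^2\in M$. Hence $\Phi\ge c$ near the Fermi level, and $\rho\le C$.

On the other branch the limit is $\Pi$, with $Z'(a_0)>0$; at $x=0$ one has $a_0=0$. The function $U$ converges locally uniformly to its $T=0$ form, since $|a\mp r|\ge|\omega|$ controls the logarithm in Eq.~(\ref{U}). By Eq.~(\ref{occ}), the limiting slope $U'$ jumps downward by $Z'(a_0)$ at $r=|a_0|$. (At $x=0$, $U'(0^+)<0$.) This point is therefore not a minimum. For some fixed $\eta>0$, the sites with $|r-|a_0||<\eta$ thus have total weight at most $e^{-ct/T}$.

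Delete these sites. For $\zeta$ in a small fixed disc around $\mu$, the right side of Eq.~(\ref{mf}) then maps a small ball around $a_0$ into itself. It is a contraction there, because its Lipschitz constant is close to $1-Z'(a_0)<1$. The fixed point is the physical solution and is real for real $\zeta$, so the depleted system has a gap of fixed width around $\mu$. By eigenvalue interlacing, restoring the deleted sites puts spectral weight at most $Ce^{-ct/T}$ into this gap. Eqs.~(\ref{kubo}) and (\ref{L2}) then give $\rho\ge e^{ct/T}$, with a smaller $c$. This completes the proof of (ii) and (iii).

The direct method can also be solved at every $0<x<1$, as an asymptotic expansion for $\lambda\to\infty$. Let $T$, $h$ and $J$ be of order $\kappa=t^2/4E$, with $0\le J\le\kappa$. Hybridization changes $U$ by at most $O(t)$. So $P$ is concentrated near $r=0$ and $r=2E$, with weights $x$ and $n$; $\mu\simeq-E$; and the levels near $\mu$ have exponentially small weight. Second order perturbation theory then gives $U$ with an error $o(\kappa)$.

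Let $m_e$ and $m_p$ be the magnetizations of the empty sites and of the polarons, and put $q_{e,p}=(1+\Omega\cdot m_{e,p})/2$. Conduction is carried by rare sites with $r\simeq E$, whose lower level is shifted to $\epsilon=-r+4\kappa(nq_p/3-xq_e)$. Omitting the common term $(Jm-h)\cdot\Omega$, the three kinds of site have
\begin{align*}
U_e&=r^2/4E-2\kappa nq_p,\\
U_p&=r^2/4E-r-\mu-\kappa(nq_p+2xq_e),\\
U_b&=\epsilon^2/4E-2\kappa(nq_p+xq_e)-T\ln\big(1+e^{(\mu-\epsilon)/T}\big).
\end{align*}
For $J\le\kappa$ the magnetizations are parallel. The spins of the three kinds feel the fields
\[
H_e=\frac{\kappa nm_p+\tilde h}T,\qquad H_p=\frac{\kappa(xm_e+nm_p/2)+\tilde h}T,\qquad H_b=\frac{\kappa m+\tilde h}T,
\]
where $\tilde h=h-Jm$ and $m=nm_p+xm_e$. With $\ell(H)=\sinh H/H$ and $L=\ell'/\ell$, self-consistency reads $m_{e,p}=L(H_{e,p})$.

The weights $x$ and $n$ fix $\mu$ and the normalization of $P$. Up to a factor independent of the magnetic state, the density of states for $|\epsilon-\mu|=O(t)$ is then
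\[
N\propto\frac{\ell(H_b)}{\sqrt{\ell(H_e)\ell(H_p)}}\;\cosh\frac{\epsilon-\mu}{2T}\;e^{-(\epsilon-\mu)^2/4ET}.
\]
The rare sites have magnetization $L(H_b)$, so $\Phi\propto N^2[1+L(H_b)^2]$. In Eq.~(\ref{kubo}) the $\cosh^2$ cancels against the derivative of the Fermi function and leaves a Gaussian integral, as in small polaron hopping \cite{Holstein}. Let $\rho_0$ be the resistivity of the nonmagnetic state, which has activation energy $E/2$ to leading order. We obtain
\begin{equation}
\frac{\rho_0(T)}{\rho(T,h)}=\big[1+L(H_b)^2\big]\,\frac{\ell(H_b)^2}{\ell(H_e)\,\ell(H_p)} . \label{MR}
\end{equation}

For $J=0$, which is the original model, linearizing the self-consistency equations gives
\[
T_c=\frac\kappa3\Big[\frac n4+\Big(\frac{n^2}{16}+nx\Big)^{1/2}\Big].
\]
As $x\to0$ this reduces to the value $t/12\lambda^2$ of MSM. In a saturating field Eq.~(\ref{MR}) tends to $2\exp[\kappa(1-n/2)/T]$. At $T_c$ this ratio is about 32, 37 and 48 for $x=0.2$, $0.3$ and $0.4$.

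At $J=2\kappa/3$ the magnetic energy is $\kappa(nm_p-2xm_e)^2/12$, and $T_c$ vanishes. A field with $T\ll h\ll\kappa$ polarizes the system up to $nm_p=2xm_e=\min(n,2x)$. Then $H_e$ and $H_p$ are $O(h/T)$, and
\begin{equation}
\ln[\rho(0)/\rho(h)]\simeq(\kappa/T)\min(n,2x). \label{big}
\end{equation}
The direct method therefore gives an unbounded magnetoresistance in small fields at every doping, although in this limit both states are insulating.

The behavior in (i)--(iii) agrees qualitatively with the simulations of Ref.~\cite{Sen}, and with the observation that lowering $T_c$ enlarges the resistivity anomaly \cite{Hwang}. We do not claim a quantitative description. The intervals of $\lambda$ obtained here are narrow. At $x=0$ they lie just below $\lambda=1.155$, where $J_c\simeq0.22t$, a large value for the real materials. At $x=0.3$ we know only that they lie between $1.45$ and $1.74$.

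Two limitations should be noted. First, for $x>0$ the metal-insulator transition is proved only in the projection method, which is known to be quantitatively inaccurate for $T_c$ \cite{MMS}. The two coexisting phases have the same ground state energies and spectra in the direct method, but we have not excluded a partially polarized phase between them. Second, for $x>0.3$ Eq.~(\ref{key}) still gives a jump at $T=0$ from $\Pi$ to a saturated metal. There we have not excluded a metallic state accidentally degenerate with $\Pi$, so (ii) is not established.

In summary, we have solved the mean field theory of Jahn-Teller polarons, double exchange and superexchange without numerical input. The exactness of second order perturbation theory in the insulator forces a first order transition to the ferromagnetic metal. As the superexchange approaches its critical value, $T_c$ and the switching field vanish and the resistivity ratio grows exponentially in $1/T_c$. Staggered order, Coulomb repulsion and intersite phonon couplings remain to be included.

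\begin{thebibliography}{99}
\bibitem{bubble} We use Eq.~(\ref{kubo}) throughout. For constant $K=s$ it gives $\Phi=\pi^2sN^2$. The bubble of Ref.~\cite{MSM}, evaluated for a semicircular band of variance $s$, is $N^2(1+s|G|^2)/[(1-s|G|^2)|1-sG^2|^2]$. The extra factor is at least 1. It is bounded whenever $\nu$ has finite weight near two distinct levels, because $1-s|G|^2$ is at least $s$ times the variance of $1/(a-v)$.
\end{thebibliography}

\end{document}
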